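\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\SPone}{\#\mathsf{P}_1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\odd}{\mathrm{odd}}

\title{\texorpdfstring{$N_\infty$}{N-infinity}-operads and the complexity of counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that enumerating $N_\infty$-operads is computationally intractable, already for abelian groups of rank two. The number of $N_\infty$-operads for $G=C_m\times C_m$ is a $\SPone$-complete function of $m$, even when $m$ is a product of four distinct primes. Thus every sequence which counts efficiently recognisable combinatorial objects can be recovered from this one in polynomial time, and no formula or recursion computes it in time polynomial in $|G|$ unless $\mathsf{EXP}=\mathsf{NEXP}$. In contrast, there is a polynomial time algorithm when $m$ is a product of two distinct primes.
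\end{abstract}

\maketitle

\section{Introduction}

A multiplication which is commutative up to coherent homotopy is an action of an $E_\infty$-operad, and any two such operads are equivalent. This uniqueness is lost once a finite group $G$ acts. A commutative $G$-ring spectrum may or may not carry a norm from one subgroup to a larger one, and the $N_\infty$-operads of Blumberg and Hill~\cite{BH} record which norms are present. By work of Bonventre and Pereira, Guti\'errez and White, and Rubin~\cite{BP,GW,Rubin1}, their homotopy classes form a finite set $N_\infty(G)$. It can be described by certain relations on the subgroups of $G$, called \emph{transfer systems}~\cite{BBR,Rubin2}.

It is then natural to ask how many kinds of commutativity there are. Balchin, Barnes and Roitzheim~\cite{BBR} proved that $|N_\infty(C_{p^n})|$ is a Catalan number, and asked for a closed formula covering all cyclic groups. Enumeration has since been a central theme of homotopical combinatorics, see the survey~\cite{Notices}. Balchin, MacBrough and Ormsby~\cite{BMO} found recursions for $C_{qp^n}$ and $D_{p^n}$. Bao et al.~\cite{Bao} obtained the formula $2^{q+2}+q+1$ for $C_q\times C_q$ with $q$ prime, which was reproved by Luo and Rognerud~\cite{LR}. Balchin and Spitz~\cite{BS} have studied the computation of further values. One might hope that these answers are the first cases of a general one, at least for abelian groups.

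We show that this hope runs into a complexity barrier. Following Wilf~\cite{Wilf} and Pak~\cite{Pak}, the least that one asks of a formula is that it can be evaluated in polynomial time. The relevant class is Valiant's $\SPone$~\cite{Valiant}, which contains every sequence counting objects that can be written down and recognised in polynomial time. The numbers of posets, Latin squares and self-avoiding walks of a given size are examples. Our main result, Theorem~\ref{mainthm}, is that
\[
m\longmapsto |N_\infty(C_m\times C_m)|
\]
is $\SPone$-complete, even when $m$ is restricted to products of four distinct primes. A formula for these groups would therefore solve all such enumeration problems at once, and would imply $\mathsf{EXP}=\mathsf{NEXP}$. As far as we know, this is the first hardness result for counting transfer systems.

The difficulty is that these groups offer no room in which to encode a problem. The standard $\SPone$-complete functions, such as those of~\cite{Valiant,BG,Beame}, have a universal machine built into their definition. Our subgroup lattices are determined by four integers, and we are only told the total number of transfer systems on them, with no weights or side conditions. The machine has to be found among these transfer systems, and all of the others have to be cancelled.

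In Section~\ref{sec:diamonds} we treat one and two primes, and show that in general the count is congruent to a sum of powers $\sum_T Z(T)^n$. Here $T$ is one part of a transfer system, and $Z(T)$ counts the ways of extending it. Section~\ref{sec:operations} contains the main new idea, which is a way of isolating one symmetric term from this exponentially long sum. We use one prime to replace $Z(T)$ by its residue, and a second prime to cancel every $T$ which is not symmetric. The ingredients are familiar: the modulus-amplifying polynomials of Toda~\cite{Toda} and Beigel and Tarui~\cite{BT}, and fixed point counting modulo a prime, as used by Faben and Jerrum~\cite{FJ}. Using two different primes is what allows $T$ to be symmetric while its extensions remain arbitrary. In Section~\ref{sec:hardness} we choose $T$ so that its extensions count graphs, and encode computations in those graphs using techniques from first-order model counting~\cite{Beame,VMD,Kuzelka}.

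We do not settle the original question for cyclic groups, nor the case of three primes. Section~\ref{sec:other} explains what the theorem does say about cyclic groups, and where the method stops.

\section{A brief tour of transfer systems and counting problems}\label{sec:tour}

All of our groups are abelian, so conjugation plays no role. We only need the following combinatorial description of $N_\infty$-operads.

\begin{defn}
A \emph{transfer system} on a finite lattice $L$ is a reflexive relation $\to$, contained in $\leqslant$, which satisfies the following rules.
\begin{itemize}[align=left]
\item[(Restriction)] If $x\to y$ and $w\leqslant y$, then $x\wedge w\to w$.
\item[(Composition)] If $x\to y$ and $y\to z$, then $x\to z$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite{BH,BP,GW,Rubin1,Rubin2,BBR}}]
For a finite abelian group $G$, the set $N_\infty(G)$ is in bijection with the set of transfer systems on the subgroup lattice of $G$.
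\end{thm}

The inputs of our functions are tuples of positive integers, and the outputs are written in binary. \emph{Polynomial time} always means polynomial in the input integers themselves, that is, inputs are written in unary. We write $f\preceq g$ if $f$ can be computed in polynomial time by an algorithm which may ask for values of $g$. This relation is transitive. Data fixed in advance, such as the number of arguments, are treated as constants.

\begin{defn}
A function $g$ is in $\SPone$ if some nondeterministic polynomial time Turing machine has exactly $g(j)$ accepting computations on the input $1^j$. A function $f\in\SPone$ is \emph{$\SPone$-complete} if $g\preceq f$ for all $g\in\SPone$.
\end{defn}

If a $\SPone$-complete function can be computed in polynomial time, then every unary language in $\mathsf{NP}$ is in $\mathsf P$. By Book~\cite{Book} this gives $\mathsf E=\mathsf{NE}$, and hence $\mathsf{EXP}=\mathsf{NEXP}$ by padding.

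We shall repeatedly need a supply of small primes.

\begin{lemma}\label{primes}
Given $k$, a modulus $N$ and a residue $a$ coprime to $N$, one can list $k$ distinct odd primes congruent to $a$ modulo $N$ in time polynomial in $k+N$. The primes have size polynomial in $k+N$.
\end{lemma}

\begin{proof}
Linnik's theorem~\cite{Linnik} says that the least prime in an invertible residue class is bounded by a fixed polynomial in the modulus. Choose a prime $\rho$ with $k+N<\rho\leqslant 2(k+N)$. For $1\leqslant j\leqslant k+1$, use trial division to find the least prime congruent to $a$ modulo $N$ and to $j$ modulo $\rho$. These primes are distinct, and at most one is even.
\end{proof}

An integer of absolute value less than $2^{k-1}$ is determined by its residues modulo these $k$ primes. So, to compute an integer with polynomially many digits, it suffices to compute it modulo each odd prime $p$ in a chosen invertible residue class, in time polynomial in $p$ and the input. We refer to this as \emph{Chinese remaindering}.

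\section{The case \texorpdfstring{$G=C_m\times C_m$}{G=Cm x Cm}}\label{sec:diamonds}

Let $M_n$ be the lattice with a least element $0$, a greatest element $1$, and $n\geqslant1$ incomparable elements between them, which we call \emph{lines}. For $\bn=(n_1,\dots,n_d)$ put
\[
L(\bn)=M_{n_1}\times\cdots\times M_{n_d},
\]
and let $a(\bn)$ be the number of transfer systems on $L(\bn)$. If $m=q_1\cdots q_d$ is a product of distinct primes, then the subgroup lattice of $C_m\times C_m$ is $L(q_1+1,\dots,q_d+1)$. For such $m$ we write
\[
\nu_d(m)=|N_\infty(C_m\times C_m)|=a(q_1+1,\dots,q_d+1),
\]
and for all other $m$ we set $\nu_d(m)=0$.

A \emph{cube} in $L(\bn)$ is a sublattice $\prod_i\{0,\ell_i,1\}$, where $\ell_i$ is a line in the $i$th factor. Every chain lies in a cube, and every cube is identified with $\{0<*<1\}^d$. The \emph{shape} of a pair $x\leqslant y$ is obtained by replacing each line by $*$. The \emph{support} of a shape is the set of coordinates in which $*$ occurs. A pair $x\leqslant y$ is thus the same thing as a shape together with one line for each coordinate in its support.

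We begin with the cases in which the count can be carried out.

\begin{example}\label{ex:one}
Let $d=1$. If $0\to1$, then $0\to\ell$ for all lines $\ell$, and the arrows $\ell\to1$ are arbitrary. If no non-identity arrow ends at $1$, then the arrows $0\to\ell$ are arbitrary. Each case gives $2^n$ transfer systems. In the remaining case we have $\ell\to1$ for some $\ell$, but not $0\to1$. Restriction gives $0\to\ell'$ for all $\ell'\neq\ell$, and no further arrow can be added. Hence $a(n)=2^{n+1}+n$, which is the formula of~\cite{Bao}.
\end{example}

For two primes we use a theorem of Ku\v{z}elka~\cite{Kuzelka}. Fix a relational first-order sentence with two variables, in which counting quantifiers such as ``there exist at least two'' are allowed. The theorem says that the number of models on an $N$-element set, with prescribed cardinalities for the relations, can be computed in time polynomial in $N$.

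\begin{prop}\label{two}
The functions $\nu_1$ and $\nu_2$ can be computed in polynomial time.
\end{prop}

\begin{proof}
Example~\ref{ex:one} deals with $\nu_1$. For $a(n_1,n_2)$, take a set of size $n_1+n_2$ with a unary relation of cardinality $n_1$ marking the lines of the first factor. We will divide by $\binom{n_1+n_2}{n_1}$ at the end. Introduce one relation for each shape, with one argument for each coordinate in its support, and require it to be false unless these arguments lie in the correct factors. We sum separately over the values of the finitely many relations with no arguments.

Any instance of the axioms which takes place in a cube needs only two variables. This covers reflexivity and composition. It is enough to impose restriction when $w$ differs from $y$ in a single coordinate $i$. The elements $x,y,w$ then lie in a cube unless $x_i$ and $w_i$ are distinct lines. In that case the rule has the form
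\[
\forall h\,\forall\ell'\ \big[(\exists\ell\neq\ell'\ R(\ell,h))\Rightarrow S(\ell',h)\big],
\]
where $\ell,\ell'$ range over the lines of factor $i$, and the line $h$ of the other factor may be absent. The premise says that at least two $\ell$ satisfy $R(\ell,h)$, or that at least one does and $R(\ell',h)$ fails. This can be written with two variables and counting quantifiers, so Ku\v{z}elka's theorem applies.
\end{proof}

\subsection{Balanced transfer systems}

In the $n$ exceptional systems of Example~\ref{ex:one}, the choice made at one line constrains all of the others. We now remove this behaviour. Write $x^{(i)}$ for the element obtained from $x$ by setting its $i$th coordinate to $0$.

\begin{defn}
A transfer system on $L(\bn)$ is \emph{balanced} if $x^{(i)}\to y$ whenever $x\to y$, the coordinate $x_i$ is a line, and $y_i=1$. Let $b(\bn)$ be the number of balanced transfer systems.
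\end{defn}

\begin{lemma}\label{local}
A relation contained in $\leqslant$ is a balanced transfer system on $L(\bn)$ if and only if it induces a balanced transfer system on every cube.
\end{lemma}

\begin{proof}
Necessity holds because cubes are sublattices. For sufficiency, every axiom other than restriction involves a single chain, and so takes place in a cube. Suppose that $x\to y$ and $w\leqslant y$. If $x_i$ and $w_i$ are distinct lines, then $y_i=1$. Let $x'$ be obtained from $x$ by setting all such coordinates to $0$. Balance gives $x'\to y$. Now $x',y,w$ lie in a common cube, so $x\wedge w=x'\wedge w\to w$.
\end{proof}

\begin{lemma}\label{congruence}
If a prime $p$ divides every $n_i$, then $a(\bn)\equiv b(\bn)\pmod p$.
\end{lemma}

\begin{proof}
Let $(C_p)^d$ act on $L(\bn)$, with the $i$th copy of $C_p$ permuting the lines of the $i$th factor freely. It suffices to show that every invariant transfer system is balanced, for then the unbalanced ones fall into orbits of size divisible by $p$. Suppose that $x\to y$, where $x_i$ is a line and $y_i=1$. If $g$ generates the $i$th copy of $C_p$, then $gx\to gy=y$. Restricting along $x\leqslant y$ gives $x^{(i)}\to x$, and composing gives $x^{(i)}\to y$.
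\end{proof}

\subsection{Array systems}

Lemma~\ref{local} puts us in the following general setting.

\begin{defn}
An \emph{array system} $\cS$ consists of a finite set $I$ of \emph{sorts}, a finite set of Boolean variables, each having a \emph{support} contained in $I$, and a set of \emph{admissible} assignments of values to the variables. Given positive integers $\br=(r_\alpha)_{\alpha\in I}$, put $X=\prod_\alpha\{1,\dots,r_\alpha\}$. A \emph{solution} consists of a function $f_v\colon X\to\{0,1\}$ for each variable $v$ such that
\begin{enumerate}
\item $f_v$ depends only on the coordinates in the support of $v$,
\item the assignment $(f_v(x))_v$ is admissible for every $x\in X$.
\end{enumerate}
We write $F_\cS(\br)$ for the number of solutions, and $F_\cS^{\odd}$ for the restriction of $F_\cS$ to vectors all of whose entries are odd.
\end{defn}

The number $F_\cS(\br)$ has polynomially many digits. We say that a variable \emph{involves} a sort if that sort is in its support.

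\begin{example}\label{ex:balanced}
Take the sorts to be $1,\dots,d$ and the variables to be the shapes. Declare an assignment to be admissible if it is a balanced transfer system on $\{0,*,1\}^d$. By Lemma~\ref{local}, the counting function of this array system is $b$.

More generally, divide the lines of each factor into a fixed number of non-empty \emph{classes}, and take one sort for each class. A variable is now a shape together with a class for each coordinate in the support of the shape, and it involves exactly those classes. An assignment is admissible if every choice of one class from each factor gives a balanced transfer system on $\{0,*,1\}^d$. The counting function is $b(\bn)$, where $n_i$ is the sum of the sizes of the classes in the $i$th factor.
\end{example}

Fix a sort $\alpha$ of an array system. Let $\Omega$ be the set of all choices of the functions $f_v$, subject only to (1), for the variables which do not involve $\alpha$. For $T\in\Omega$, let $Z(T)$ be the number of ways of completing $T$ to a solution when $r_\alpha=1$. Once $T$ is chosen, the different values of the coordinate $\alpha$ are independent of one another. Hence
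\begin{equation}\label{powersum}
F_\cS(\br)=\sum_{T\in\Omega}Z(T)^{r_\alpha}.
\end{equation}
Neither $\Omega$ nor $Z$ depends on $r_\alpha$. Since all exponents are positive, Fermat's little theorem gives the following.

\begin{lemma}\label{periodic}
For a prime $p$, the residue of $F_\cS(\br)$ modulo $p$ depends only on the entries of $\br$ modulo $p-1$.
\end{lemma}

This lets us remove the requirement that the numbers $n_i-1$ be prime.

\begin{prop}\label{even}
The restriction of $b$ to vectors with even entries satisfies $b\preceq\nu_d$.
\end{prop}

\begin{proof}
Let $\bn$ have even entries, so that $N=\prod_i(n_i-1)$ is odd. Let $p\equiv2\pmod N$ be an odd prime. Then each $n_i-1$ is coprime to $p-1$. By Lemma~\ref{primes} we can find distinct primes $q_1,\dots,q_d$ of polynomial size with
\[
q_i\equiv-1\pmod p,\qquad q_i\equiv n_i-1\pmod{p-1}.
\]
Lemmas~\ref{congruence} and~\ref{periodic} give
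\[
\nu_d(q_1\cdots q_d)\equiv b(q_1+1,\dots,q_d+1)\equiv b(\bn)\pmod p.
\]
Chinese remaindering completes the proof.
\end{proof}

\section{Operations on array systems}\label{sec:operations}

We now describe three ways of changing an array system which do not make its solutions harder to count. The other two are deduced from the first.

\subsection{Imposing symmetry}

Counting modulo a prime is a standard way to discard solutions which are not symmetric. Applied directly, it would make an entire solution symmetric. The next result imposes symmetry on only part of it.

\begin{thm}\label{uniform}
Let $\alpha$ and $\gamma$ be distinct sorts of an array system $\cS$. Let $\cS'$ be obtained by deleting $\gamma$ from the support of every variable which does not involve $\alpha$. Then $F^{\odd}_{\cS'}\preceq F^{\odd}_{\cS}$.
\end{thm}

\begin{proof}
Fix an odd vector $\br$ and use the notation of~\eqref{powersum}. We shall vary the size of the sort $\gamma$, and write $\Omega_n$ and $Z_n$ when this size is $n$. Let $\Omega'\subseteq\Omega_n$ consist of those $T$ whose functions do not depend on the coordinate $\gamma$. We may regard $\Omega'$ as independent of $n$, and
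\begin{equation}\label{target}
F_{\cS'}(\br)=\sum_{T\in\Omega'}Z_{r_\gamma}(T)^{r_\alpha}.
\end{equation}
By Chinese remaindering, it is enough to compute this modulo an odd prime $p\equiv2\pmod{r_\gamma}$. Note that $r_\gamma$ is then coprime to $p-1$. For an integer $z$, let $\chi(z)$ be the integer of absolute value less than $p/2$ which is congruent to $z^{r_\alpha}$ modulo $p$. As $r_\alpha$ is odd, $\chi(-z)=-\chi(z)$.

\smallskip
\emph{Step 1.} For odd $n$, we can compute the integer
\[
H(n)=\sum_{T\in\Omega_n}\chi(Z_n(T)).
\]
Choose $k$ of polynomial size with $p^k>p|\Omega_n|$, and put
\[
\varepsilon_c(z)=\big(1-(z-c)^{(p-1)k}\big)^k,\qquad
E(z)=\sum_{c=1}^{(p-1)/2}\chi(c)\big(\varepsilon_c(z)-\varepsilon_c(-z)\big).
\]
Modulo $p^k$, the value $\varepsilon_c(z)$ is $1$ if $z\equiv c\pmod p$ and is $0$ otherwise. Thus $E(z)\equiv\chi(z)\pmod{p^k}$ for every integer $z$. The polynomial $E$ has integer coefficients, degree at most $pk^2$, and only terms of odd degree. By~\eqref{powersum}, each sum $\sum_TZ_n(T)^j$ with $j$ odd is a value of $F^{\odd}_\cS$. We can therefore compute $H(n)$ modulo $p^k$. This determines $H(n)$, since $|H(n)|<p^k/2$.

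\smallskip
\emph{Step 2.} Consider the corresponding sum over $\Omega'$,
\[
H'(n)=\sum_{T\in\Omega'}\chi(Z_n(T)).
\]
Fix $T\in\Omega'$. Once we have also chosen the functions for the variables which involve $\alpha$ but not $\gamma$, the $n$ values of the coordinate $\gamma$ give independent copies of the same problem. Hence $Z_n(T)$ is a sum of $n$th powers of integers which do not depend on $n$. Its residue modulo $p$ depends only on $n$ modulo $p-1$, and so
\[
H'(n)=H'(r_\gamma)\qquad\text{whenever } n\equiv r_\gamma\pmod{p-1}.
\]
This is an equality of integers, and not merely a congruence.

\smallskip
\emph{Step 3.} Let $\pi\equiv r_\gamma\pmod{p-1}$ be an odd prime. Cyclic permutation of the coordinate $\gamma$ gives an action of $C_\pi$ on $\Omega_\pi$. It preserves $Z_\pi$, and its fixed set is $\Omega'$. Therefore
\[
H(\pi)\equiv H'(\pi)=H'(r_\gamma)\pmod\pi.
\]
We have $|H'(r_\gamma)|\leqslant p|\Omega'|$, a bound which is independent of $\pi$. So Step 1 and Chinese remaindering over $\pi$ compute $H'(r_\gamma)$. Its residue modulo $p$ is that of~\eqref{target}, as required.
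\end{proof}

\subsection{Pinning and cloning}

Call a variable \emph{outer} if it does not involve a chosen sort $\alpha$, and let $\sigma$ be an assignment of values to the outer variables. For $\br$ indexed by the sorts other than $\alpha$, let $Z_\sigma(\br)$ be the number of solutions with $r_\alpha=1$ in which the function of each outer variable is constant, with the value given by $\sigma$. This is again the counting function of an array system. The name of the next operation comes from an analogous step in the study of constraint satisfaction problems, see~\cite{DGJ}.

\begin{prop}[Pinning]\label{pin}
For every $\sigma$ we have $Z_\sigma^{\odd}\preceq F_\cS^{\odd}$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{uniform} to each $\gamma\neq\alpha$ in turn. We can then compute
\[
s_j=\sum_\lambda Z_\lambda(\br)^{2j+1}\qquad(j\geqslant0)
\]
for odd $\br$, where $\lambda$ runs over the assignments of the outer variables. The number $c$ of these assignments is a constant. The sequence $(s_j)$ satisfies a linear recurrence of order at most $c$. Its minimal polynomial has as its roots the squares of the distinct non-zero values $Z_\lambda(\br)$, because each occurs with a positive coefficient. We find this polynomial from $2c$ terms by linear algebra, and then find its integer roots. This lists the non-zero values $Z_\lambda(\br)$ in polynomial time. It remains to recognise $Z_\sigma(\br)$ in the list.

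For each $\lambda$ with $Z^{\odd}_\lambda\neq Z^{\odd}_\sigma$, fix an odd vector $\bu_\lambda$ at which these functions differ, and an odd prime $p_\lambda$ which does not divide the difference. We may arrange that any two of the numbers $p_\lambda-1$ have greatest common divisor $2$. Indeed, by Dirichlet's theorem we can take each new prime to be congruent to $-1$ modulo all of the earlier numbers $p_\lambda-1$. There is then an odd vector $\bu$ with $\bu\equiv\bu_\lambda\pmod{p_\lambda-1}$ for all these $\lambda$. Put $N=2\prod_\lambda(p_\lambda-1)$. These are finitely many constants, which we build into the algorithm.

Suppose first that $\br\equiv\bu\pmod N$. By Lemma~\ref{periodic}, for each of the above $\lambda$,
\[
Z_\sigma(\br)\equiv Z_\sigma(\bu_\lambda)\not\equiv Z_\lambda(\bu_\lambda)\equiv Z_\lambda(\br)\pmod{p_\lambda}.
\]
So a listed value is equal to $Z_\sigma(\br)$ exactly when it is congruent to $Z_\sigma(\bu_\lambda)$ modulo $p_\lambda$ for all these $\lambda$. If no listed value passes this test, then $Z_\sigma(\br)=0$.

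Now let $\br$ be any odd vector, and let $p\equiv-1\pmod N$ be an odd prime. As $\gcd(p-1,N)=2$, there is an odd vector $\br'$, with entries at most $pN$, which is congruent to $\br$ modulo $p-1$ and to $\bu$ modulo $N$. We can compute $Z_\sigma(\br')$, and it is congruent to $Z_\sigma(\br)$ modulo $p$. Chinese remaindering finishes the proof.
\end{proof}

The last operation makes independent copies of selected variables.

\begin{prop}[Cloning]\label{clone}
Let $\alpha,\beta,\gamma$ be distinct sorts of $\cS$. Let $\cS'$ be obtained by adding a new sort $\delta$ to the support of exactly those variables which involve all of $\alpha,\beta,\gamma$. Then $F^{\odd}_{\cS'}\preceq F^{\odd}_\cS$.
\end{prop}

\begin{proof}
First add $\delta$ to the support of every variable involving $\gamma$. The resulting counting function is $F_\cS$ with $r_\gamma$ replaced by $r_\gamma r_\delta$, which is again odd. Now use Theorem~\ref{uniform} twice, to delete $\delta$ from the variables not involving $\alpha$, and then from those not involving $\beta$.
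\end{proof}

\section{Computing with \texorpdfstring{$N_\infty$}{N-infinity}-operads}\label{sec:hardness}

Fix $d\geqslant4$. We shall pin at the last factor, and use the first three factors to hold a graph.

\subsection{A family of extension problems}

Let $L=L(n_1,\dots,n_{d-1})$, with least element $o$. Given non-empty down-sets $K\subseteq K'$ of $L$, let $T(K,K')$ be the relation on $L\times\{0,1\}$ consisting of the identities and the arrows
\[
(o,0)\to(y,0),\quad (o,0)\to(y,1)\quad(y\in K'),\qquad\qquad (o,1)\to(y,1)\quad(y\in K).
\]
An \emph{extension} of $T(K,K')$ is a balanced transfer system on $L\times\{0<\ell<1\}$ which induces $T(K,K')$ on $L\times\{0,1\}$.

\begin{lemma}\label{extensions}
The number of extensions of $T(K,K')$ is $J\cdot(\iota_1+\iota_2)$. Here $J$ is the number of non-empty down-sets of $L$, while $\iota_1$ is the number of down-sets of the poset $K'\setminus K$, and $\iota_2$ is the number of pairs of such down-sets with the first contained in the second.
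\end{lemma}

\begin{proof}
We examine the three kinds of arrow which involve $\ell$.

An arrow $(x,0)\to(y,\ell)$ restricts to $(x,0)\to(y,0)$. So either $x=y$, or $x=o$ and $y\in K'$. All arrows of the second kind are present, by restricting $(o,0)\to(y,1)$. Those of the first kind are recorded by
\[
D=\{x\mid(x,0)\to(x,\ell)\},
\]
which is a down-set containing $o$.

A non-identity arrow $(x,\ell)\to(y,\ell)$ also restricts to $(x,0)\to(y,0)$, so $x=o$ and $y\in K'$. The set
\[
B=\{y\mid(o,\ell)\to(y,\ell)\}
\]
is a down-set. It contains $K$, by restricting $(o,1)\to(y,1)$.

Finally, an arrow $(x,\ell)\to(y,1)$ gives $(x,0)\to(y,1)$ by balance, so $x=o$. By restriction,
\[
B'=\{y\mid(o,\ell)\to(y,1)\}
\]
is a down-set contained in $B$. If it is non-empty, then it contains $o$, and composition shows that it contains $K$.

Conversely, choose a non-empty down-set $D$, a down-set $B$ with $K\subseteq B\subseteq K'$, and a down-set $B'$ which is either empty or satisfies $K\subseteq B'\subseteq B$. Consider the relation described by these data. It is closed under restriction because all five sets are down-sets and $K\cup B'\subseteq B\subseteq K'$. The only non-identity arrows whose source is not of the form $(o,c)$ are the arrows $(x,0)\to(x,\ell)$ with $x\neq o$, and these cannot be continued. A composite starting at $(o,0)$ ends in $K'\times\{0,\ell,1\}$, and so is present. The only other composites of non-identity arrows are $(o,\ell)\to(o,1)\to(y,1)$ with $y\in K$, and these are present because $K\subseteq B'$ in that case. Balance in the last coordinate holds since $B'\subseteq K'$, and it is vacuous in the other coordinates.

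There are $J$ choices for $D$. There are $\iota_1$ choices for $(B',B)$ with $B'$ empty, and $\iota_2$ with $B'$ non-empty.
\end{proof}

\subsection{Counting graphs}

\begin{defn}
A \emph{scheme} consists of a finite set of \emph{classes}, divided into three \emph{parts}, and a set of \emph{free} pairs of classes, where the two members of a pair lie in different parts. Give each class $\alpha$ a set $V_\alpha$ of $n$ vertices. A \emph{graph of size $n$} for the scheme is a graph on these vertices with no edges inside a part, in which $V_\alpha$ and $V_\beta$ are completely joined whenever $\alpha,\beta$ lie in different parts and do not form a free pair.

For a free pair, $e_{\alpha\beta}$ denotes the number of edges between $V_\alpha$ and $V_\beta$. For a triple $\tau=\alpha\beta\gamma$ with one class from each part, $t_\tau$ denotes the number of triangles in $V_\alpha\times V_\beta\times V_\gamma$.
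\end{defn}

\begin{prop}\label{graphs}
Fix a scheme. Using values of $\nu_d$, one can compute in polynomial time the number of graphs of odd size $n$ with any prescribed values of all the $e_{\alpha\beta}$ and $t_\tau$.
\end{prop}

\begin{proof}
Adding a class which belongs to no free pair does not change the choices to be made. We may thus assume that each part contains such a class, and that each part has an even number of classes. If $\gamma$ is such a class and $\alpha\beta$ is a free pair in the other two parts, then $t_{\alpha\beta\gamma}=ne_{\alpha\beta}$. So we only need to keep track of the $t_\tau$.

Consider the second array system of Example~\ref{ex:balanced}. In the first three factors use the classes of the scheme, and in every other factor use two classes. Let $\omega$ and $\omega'$ be the classes of the last factor. If all class sizes are odd, then all the $n_i$ are even. By Proposition~\ref{even}, we can count the solutions of this system at all odd vectors.

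Grade $L$ by giving $0$, the lines and $1$ the ranks $0$, $1$ and $2$ in each factor. Let $P\subseteq L$ consist of the following elements.
\begin{itemize}
\item All $(x,y,z,0,\dots,0)$ in which $x,y,z$ are lines. These have rank three.
\item All elements with exactly two non-zero coordinates, these being lines whose classes form a free pair. These have rank two.
\end{itemize}
The element $u=(1,0,\dots,0)$ has rank two and is incomparable with every element of $P$. For $P'$ equal to one of $\emptyset$, $P$ and $P\cup\{u\}$, put
\[
K=L_{\leqslant2}\setminus P',\qquad K'=L_{\leqslant2}\cup P',
\]
where $L_{\leqslant2}$ is the set of elements of rank at most two. These are non-empty down-sets with $K'\setminus K=P'$. Let $z(P')$ be the number of extensions of $T(K,K')$.

Whether a pair belongs to $T(K,K')$ depends only on its shape and on the classes of its lines. The same is true of the extension with $D=\{o\}$, $B=K$ and $B'=\emptyset$. Using this extension for the lines in $\omega'$, we obtain an assignment $\sigma$ of all the variables which do not involve $\omega$. By Lemma~\ref{local}, we have $Z_\sigma=z(P')$. So Proposition~\ref{pin} computes $z(P')$ for all odd class sizes.

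Let $\iota_1$ and $\iota_2$ be the numbers attached to $P$ in Lemma~\ref{extensions}. Adding an isolated element to a poset multiplies them by $2$ and $3$ respectively. Hence
\[
z(\emptyset)=2J,\qquad z(P)=J(\iota_1+\iota_2),\qquad z(P\cup\{u\})=J(2\iota_1+3\iota_2),
\]
and we can solve for $\iota_1$.

As a function of the class sizes, $\iota_1$ counts the solutions of another array system. Its sorts are the classes of the scheme. It has one variable for each free pair and one for each triple $\tau$, with the evident supports. An assignment is admissible if, whenever a triple has value $1$, so does every free pair inside it. Apply Proposition~\ref{clone} once for each triple $\tau$. This adds a new sort, of odd size $s_\tau$ say, to the support of the variable $\tau$ and of no other variable.

Now give every class the size $n$. The functions of the free pairs describe a graph $\Gamma$. The function of $\tau$ may be chosen in $2^{s_\tau}$ ways at each triangle of $\Gamma$ of type $\tau$, and must vanish elsewhere. We can therefore compute
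\[
\sum_\Gamma\prod_\tau(2^{s_\tau})^{t_\tau(\Gamma)}.
\]
This is the value at $(2^{s_\tau})_\tau$ of a polynomial in a fixed number of variables, of degree at most $n^3$ in each. Letting every $s_\tau$ run through $1,3,\dots,2n^3+1$ and interpolating gives its coefficients, which are the required numbers.
\end{proof}

\subsection{From graphs to computations}

It remains to encode a Turing machine. Beame, Van den Broeck, Gribkoff and Suciu~\cite{Beame} did this with first-order sentences in three variables, and we follow the same general plan in a form adapted to Proposition~\ref{graphs}. The use of signs below is due to Van den Broeck, Meert and Darwiche~\cite{VMD}. Its combination with cardinality conditions to define functions appears in~\cite{Kuzelka}.

Fix finitely many binary relation symbols, together with the equality symbol. A \emph{prohibition} is a triple $(R,S,U)$ of symbols, and it asserts that there are no $x,y,z$ with
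\[
R(x,y),\qquad S(y,z),\qquad U(x,z).
\]

\begin{lemma}\label{relations}
Fix a finite set of prohibitions. Using values of $\nu_d$, one can compute in polynomial time, for odd $n$, the number of ways of choosing the relations on $\{1,\dots,n\}$ with prescribed cardinalities so that all of the prohibitions hold.
\end{lemma}

\begin{proof}
We construct a scheme and a list of conditions on the numbers $e_{\alpha\beta}$ and $t_\tau$. These numbers take only polynomially many values. Proposition~\ref{graphs} thus lets us count the graphs which satisfy the conditions, and we may do so with signs depending on the $e_{\alpha\beta}$. A pair is free only if we use it below.

\smallskip
\emph{Perfect matchings.} To force a free pair $\alpha\beta$ to carry a perfect matching, first require $e_{\alpha\beta}=n$. Add an \emph{auxiliary} class $\gamma$ in the third part, whose only free pair is $\alpha\gamma$. Require $t_{\alpha\beta\gamma}=0$, and count with the sign $(-1)^{e_{\alpha\gamma}}$. An edge from $x\in V_\alpha$ to $V_\gamma$ is allowed exactly when $x$ has no neighbour in $V_\beta$. The signed sum over these edges is $1$ if there is no such $x$, and is $0$ otherwise. A second auxiliary class does the same for $V_\beta$. Only perfect matchings remain, each with weight $1$. Classes which are not auxiliary will be called \emph{ordinary}.

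\smallskip
\emph{Labelling the vertices.} Choose an ordinary class in each part, and call these three classes \emph{hubs}. Force a perfect matching between each hub and each ordinary class in a different part. Require $t_\tau=n$ for every triple of ordinary classes containing at least two hubs. This says that the three matchings in the triple are compatible. The resulting systems of matchings correspond to the ways of identifying every ordinary $V_\alpha$ with the vertex set of the first hub. If there are $c$ ordinary classes, then there are $(n!)^{c-1}$ such systems, and by relabelling they all contribute equally. We divide by this number, and from now on assume that every ordinary $V_\alpha$ is $\{1,\dots,n\}$ and that these matchings are identities. All classes introduced below are ordinary and are not hubs.

\smallskip
\emph{Equality and copying.} For a free pair $\alpha\alpha'$, let $h$ be the hub of the third part. The conditions $e_{\alpha\alpha'}=t_{\alpha\alpha'h}=n$ force $\alpha\alpha'$ to carry the equality relation. If it does, and $\beta$ is in the third part with $\alpha\beta$ and $\alpha'\beta$ free, then
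\[
e_{\alpha\beta}=e_{\alpha'\beta}=t_{\alpha\alpha'\beta}
\]
holds exactly when these two pairs carry the same relation. So we can copy the relation on an ordered pair of classes, replacing either class by a class in the third part. Replacing the first and second classes alternately moves through the parts in the order
\[
(1,2),\ (3,2),\ (3,1),\ (2,1),\ (2,3),\ (1,3),\ (1,2),\ \dots.
\]
Hence a relation on a pair in parts $(1,2)$ can be copied to any other ordered pair of classes in different parts, using between six and eleven steps. We use new classes at all but the last two steps, which introduce the two target classes. Every pair used along the way, except the source and the target, then contains a new class. So different copying operations do not interfere, and all intermediate relations are determined by the source.

\smallskip
\emph{Prohibitions.} For each symbol, take two new classes in parts $1$ and $2$, whose pair will carry that relation. Prescribe its number of edges, or force it to be equality in the case of the equality symbol. For each prohibition $(R,S,U)$, take three new classes $\alpha,\beta,\gamma$ in different parts. Copy $R$, $S$ and $U$ to $(\alpha,\beta)$, $(\beta,\gamma)$ and $(\alpha,\gamma)$, and require $t_{\alpha\beta\gamma}=0$. The resulting count is the one in the statement.
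\end{proof}

We can now prove the main result.

\begin{thm}\label{mainthm}
For every fixed $d\geqslant4$, computing $|N_\infty(C_m\times C_m)|$ for $m$ a product of $d$ distinct primes is $\SPone$-complete. For $d\leqslant2$ it can be done in time polynomial in $m$.
\end{thm}

\begin{proof}
The second statement is Proposition~\ref{two}. Every subgroup of $C_m\times C_m$ is generated by two elements, so the subgroup lattice can be constructed in polynomial time. A machine can then guess a relation on it and check the axioms. Thus $\nu_d\in\SPone$.

Let $g\in\SPone$. We may assume that $g$ counts the accepting computations of a polynomial time machine with a single one-sided tape, which idles deterministically after halting. Given $j$, choose an odd $n$ of polynomial size which exceeds both $j+1$ and the running time on $1^j$ plus one.

As usual, record a computation in an $n\times n$ table whose rows are successive configurations. The data of a tape cell consist of its symbol and, if the head is there, the state and the transition about to be made. An entry of the table holds the data of a cell and of its two neighbours, together with marks saying on which sides of the table it lies. The entries come from a fixed finite alphabet $\Sigma$.

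Consistency within a row, and between successive rows, is expressed by forbidding certain horizontally or vertically adjacent pairs of entries. We force the marks for the top side to be correct by forbidding a marked entry to have an upper neighbour, and requiring exactly $n$ entries to be marked. The other sides are treated in the same way. Local rules then make the top row an initial configuration on some string of ones. We require exactly $j$ top entries to have tape symbol $1$, and exactly one bottom entry to have the head in an accepting state. In this way $g(j)$ is the number of tables which avoid a fixed set of adjacent pairs, and in which the numbers of occurrences of the letters satisfy given linear conditions.

We describe these tables using relation symbols $R$, $\overline R$, $S$, and $T_a$ for $a\in\Sigma$. Impose the prohibitions and cardinalities
\[
(R,=,\overline R),\quad(R,R,\overline R),\quad(R,=,=),\qquad |R|=\tbinom n2,\quad|\overline R|=n^2-\tbinom n2.
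\]
These say that $\overline R$ is the complement of $R$, and that $R$ is transitive and irreflexive with $\binom n2$ elements. That is, $R$ is a strict total order. Next impose
\[
(S,=,\overline R),\quad(R,R,S),\qquad|S|=n-1,
\]
which make $S$ the successor relation of $R$. The prohibitions $(T_a,=,T_b)$ for $a\neq b$, with $\sum_a|T_a|=n^2$, say that the $T_a$ describe a table whose rows and columns are ordered by $R$. The prohibition $(T_a,S,T_b)$ forbids $b$ immediately to the right of $a$, and $(S,T_b,T_a)$ forbids $b$ immediately below $a$.

Apply Lemma~\ref{relations}, and sum over the polynomially many permitted values of the $|T_a|$. The result is $n!\,g(j)$, the factor $n!$ coming from the choice of $R$. Hence $g\preceq\nu_d$.
\end{proof}

\begin{cor}\label{noformula}
Unless $\mathsf{EXP}=\mathsf{NEXP}$, no algorithm computes $|N_\infty(G)|$ in time polynomial in $|G|$ for all abelian groups $G$ of rank two, even if $|G|$ is cube-free and has only four prime divisors.
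\end{cor}

\begin{remark}
The obstruction is not the size of the answer, since $\nu_d(m)$ has polynomially many digits. Under the same hypothesis, Corollary~\ref{noformula} excludes the usual kinds of explicit answer. These include fixed nested sums and products of factorials and powers, determinants of explicit matrices, and recursions in a fixed number of indices, whenever the ranges and the numbers of digits involved are polynomial in $m$.
\end{remark}

\section{Other families of groups}\label{sec:other}

Completeness means that the groups $C_m\times C_m$ control enumeration problems for other families as well. In particular this applies to the problem posed in~\cite{BBR}.

\begin{cor}
Using values of $\nu_4$, one can compute $|N_\infty(G)|$ for every cyclic group $G$, given the exponents in the factorisation of $|G|$, in time polynomial in the number of subgroups of $G$.
\end{cor}

\begin{proof}
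If $|G|=p_1^{n_1}\cdots p_k^{n_k}$, then the subgroup lattice is a product of chains with $N=\prod_i(n_i+1)$ elements. Write the $n_i$ in binary, follow each digit by a bit saying whether it ends a number, and put a $1$ in front. This gives the binary expansion of an integer $j$ with $N\leqslant j\leqslant2N^4$. A machine with input $1^j$ can construct the lattice, guess a relation and check the axioms. So $|N_\infty(G)|$ is the value at $j$ of a function in $\SPone$, and Theorem~\ref{mainthm} applies.
\end{proof}

We do not know whether the cyclic case is itself hard. Our argument rests on the fact that the lines of $M_n$ are interchangeable. This provides both the power sum~\eqref{powersum} and the actions of the groups $C_\pi$, and neither is available for a long chain.

For squarefree $m$, Theorem~\ref{mainthm} leaves exactly one value of $d$ undecided. When $d=3$, pinning uses up one factor, and the two which remain do not give the triangles needed in Proposition~\ref{graphs}. Whether $\nu_3$ can be computed in polynomial time is open.

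\end{document}
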